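# Gauged Qubitization of Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We map the lowest $N$ Fock levels of a boson to $O(\log N)$ qubits so that the creation operator is exactly a sum of $O(\log^2N)$ Pauli strings of weight $O(\log\log N)$. Every mapping that sends Fock states to computational basis states needs $\Omega(N)$ strings. The saving comes from gauge qubits, on which anticommuting operators produce the factors $\sqrt n$, and the string count is optimal among mappings of this kind. A second version has weight at most 8 on $\mathrm{polylog}\,N$ qubits. A third gives an exact block encoding with an optimal $O(\log N)$ Clifford+$T$ gates. As an example, a time step of Yukawa coupling costs $O(\log N)$ gates per site.

## I. Introduction

A digital simulation of a many-body system [1] begins by writing its creation and annihilation operators on qubits. The number of qubits, the number of Pauli strings and the weight of those strings enter the cost of every later step.

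For fermions, the Bravyi–Kitaev transformation lowers the weight of the Jordan–Wigner transformation from linear to logarithmic [2], and ternary trees give the optimal weight [3]. For a boson truncated to $N$ levels, the one-to-one (unary) mapping uses $N$ qubits [4]. Huang *et al.* [5] gave a recurrence for the creation operator in the binary mapping and applied it to Yukawa coupling. Their $O(\log N)$ complexity holds for the qubit count, but the operator has up to $N\log N$ Pauli strings. Gray and block-unary codes also leave this number at least linear in $N$ [6]. Hanada *et al.* [7] identify this growth as a main obstacle to working in the Fock basis.

Block encodings of the ladder operator avoid the Pauli expansion. They use either one rotation per level [8] or a finite-precision computation of $\sqrt n$ [9]. Discretizing the field gives circuits of polylogarithmic size [7,10], but it represents the ladder operators approximately and needs Fourier transforms between two bases. The recent Dicke encoding is also approximate and uses more than $N$ qubits [11]. We know of no earlier exact mapping with $o(N)$ Pauli strings.

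In this paper we give exact mappings with polylogarithmically many strings. Logarithms are to base 2 unless marked.

| Mapping | Qubits | Pauli strings in $\hat a^\dagger$ | Weight |
|---|---|---|---|
| One-to-one [4] | $N$ | $4(N-1)$ | 2 |
| Binary, Gray [5,6] | $\log N$ | between $\Omega(N)$ and $N\log N$ | $\log N$ |
| Theorem 1 | $\le\frac52\log N$ | $O(\log^2N)$ | $\log_3\log N+O(1)$ |
| Theorem 2 | $\mathrm{polylog}\,N$ | $\mathrm{polylog}\,N$ | 8 |

Theorem 3 gives the block encoding, and Theorem 4 gives lower bounds matching Theorems 1 and 3.

Three ingredients come from earlier work. Taking a square root with anticommuting matrices is Dirac's idea, and its implementation by a chain of rotations appears in unitary partitioning and Clifford loaders [12]. Removing unitaries along a path by a change of basis is Kitaev's argument for clock Hamiltonians [13]. Compressed clocks with local transition rules are known [14], including exponentially long ones. The new steps are to use these ideas to represent a boson, and to build clocks whose elapsed time has a square root with few Pauli strings.

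## II. Basis mappings from boson Fock space to qubits

The truncated creation operator is
$$\hat a^\dagger=\sum_{n=1}^{N-1}\sqrt n\,|n\rangle\langle n-1| .$$
An *exact mapping* consists of a qubit operator $\hat A$ and an isometry $V$ from $\mathbb C^N\otimes\mathcal G$ into the qubit space, such that
$$\hat AV=V(\hat a\otimes I),\qquad \hat A^\dagger V=V(\hat a^\dagger\otimes I).\tag{1}$$
The same relation then holds for every polynomial in $\hat a$ and $\hat a^\dagger$. The auxiliary factor $\mathcal G$ takes no part in the dynamics, as in a subsystem code [15].

A *basis mapping* has $\mathcal G=\mathbb C$ and $V|n\rangle=|s_n\rangle$ for some bit strings $s_n$. The one-to-one, binary, Gray and block-unary mappings are all of this type. A circuit *block encodes* an operator if projecting its ancillas on $|0\rangle$ at input and output leaves a positive multiple of that operator.

**Proposition 1.**

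(a) In every basis mapping, on any number of qubits, $\hat A^\dagger$ has at least $6N/\pi^2-O(\sqrt N)$ Pauli strings.

(b) In every basis mapping, an exact block encoding of $\hat A^\dagger$ needs $\Omega(N/\log^2N)$ gates, even if arbitrary two-qubit gates are allowed.

(c) In the binary mapping with $N=2^t$, every operator within distance $1/2$ of $\hat a^\dagger$ in operator norm has at least $N/2$ Pauli strings.

*Proof.* The square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$ [16]. Being real, they are also independent over $\mathbb Q(i)$.

(a) Matrix elements of a Pauli string are $0,\pm1$ or $\pm i$. Hence every $\sqrt n=\langle s_n|\hat A^\dagger|s_{n-1}\rangle$ lies in the $\mathbb Q(i)$-span of the Pauli coefficients. There are $6N/\pi^2+O(\sqrt N)$ squarefree integers below $N$.

(b) We use a dimension argument from algebraic complexity [17]; see [18] for related bounds on quantum circuits. Let the circuit $U$ have $G$ gates, and regard the 16 entries of each gate as variables. The amplitude $y_n=\langle 0,s_n|U|0,s_{n-1}\rangle$ is an integer polynomial that is homogeneous of degree one in the entries of each gate. At the actual gates, $y_n=\sqrt n/\alpha$ for some $\alpha>0$.

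Let $r$ be the number of primes below $N$. For each subset $I$ of these primes, form $y_1^{\,r-|I|}\prod_{p\in I}y_p$. These $2^r$ polynomials are linearly independent over $\mathbb Q$, because their values $\alpha^{-r}\prod_{p\in I}\sqrt p$ are. Each is homogeneous of degree $r$ in every gate, so
$$2^r\le\binom{r+15}{15}^{G}\le(r+1)^{15G}.$$
The claim follows from $r=\Theta(N/\log N)$.

(c) Consider $\langle\bar s|\hat a^\dagger|s\rangle$ as a function of $s$, where $\bar s$ is the bitwise complement. It equals $\sqrt{N/2}$ at $s=01\cdots1$ and vanishes elsewhere. All $N$ of its Walsh–Fourier coefficients therefore have squared modulus $1/(2N)$. For a sum of $M$ Pauli strings, the corresponding function has at most $M$ nonzero coefficients. By Parseval's identity, the two functions differ in mean square by at least $(N-M)/(2N)$. This quantity must be at most $1/4$. ∎

No reordering or padding of the bit strings can therefore give an exact operator of logarithmic size.

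## III. Gauged mappings from boson Fock space to qubits

### A. Square roots from gauge qubits

Divide the qubits into a *counter* and a *gauge register*. Choose distinct counter strings $s_0,\dots,s_{N-1}$ and gauge operators $\Gamma_n$ with $\Gamma_n^\dagger\Gamma_n=nI$. We call $\hat A$ a *counter mapping* if, for every gauge state $\xi$,
$$\hat A^\dagger|s_n\rangle|\xi\rangle=|s_{n+1}\rangle\,\Gamma_{n+1}|\xi\rangle,\qquad \hat A|s_n\rangle|\xi\rangle=|s_{n-1}\rangle\,\Gamma_n^\dagger|\xi\rangle.\tag{2}$$
The first right-hand side is read as zero for $n=N-1$, and the second for $n=0$.

**Lemma 1.** Every counter mapping is exact.

*Proof.* For $n\ge1$, the operator $\Gamma_n/\sqrt n$ is unitary. Put $E_0=I$ and $E_n=\Gamma_nE_{n-1}/\sqrt n$, and define the isometry
$$V|n\rangle|\xi\rangle=|s_n\rangle\,E_n|\xi\rangle .$$
Then $\Gamma_{n+1}E_n=\sqrt{n+1}\,E_{n+1}$ and $\Gamma_n^\dagger E_n=\sqrt n\,E_{n-1}$. These identities turn (2) into (1). ∎

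A simulation never has to apply $V$. The product state $|s_n\rangle|0\rangle$ equals $V(|n\rangle\otimes E_n^\dagger|0\rangle)$, so it already encodes the Fock state $|n\rangle$. Measuring the counter measures the occupation number. With several modes, each has its own counter and gauge register.

To construct $\Gamma_n$, take pairwise anticommuting Pauli strings $\gamma_k$. For real numbers $x_k$,
$$\Big(\sum_kx_k\gamma_k\Big)^2=\sum_kx_k^2 .\tag{3}$$
It is thus enough to write $n$ as a short sum of squares that are easy to read from the counter.

### B. Tree counter

A binary counter has long carries, which are expensive by Proposition 1(c). We replace it by a depth-first traversal of a tree, in which every step is local.

Fix $q\ge2$ and $D=2^q$. The counter has $L$ cells $c_L,\dots,c_1$. Each cell stores a value in $\{0,\dots,D-1\}$ in binary on $q$ qubits. A cell is *active* if its value lies in $\{1,\dots,D-2\}$. A word is *valid* if, for every $k<L$ with $c_k\ne0$, the cell $c_{k+1}$ is active.

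We list the valid words by a recurrence. The list $\mathcal P_0$ contains only the empty word. The list $\mathcal P_k$ consists of, in order:

1. the word $(0,0,\dots,0)$;
2. for $i=1,\dots,D-2$, the words $(i,w)$ with $w$ running through $\mathcal P_{k-1}$;
3. the word $(D-1,0,\dots,0)$.

Its length satisfies
$$p_0=1,\qquad p_k=(D-2)\,p_{k-1}+2 .$$
Put $N=p_L$, and let $s_0,\dots,s_{N-1}$ be the words of $\mathcal P_L$. By induction on $L$, the position of a word is
$$n=\sum_{k=1}^Lf_k(c_k),\qquad f_k(0)=0,\quad f_k(i)=1+(i-1)p_{k-1}\ \ (i\ge1).\tag{4}$$
Note that $f_k(D-1)=p_k-1$.

Let $\Pi_k$ project on the active values of cell $k$. Define
$$O_k=\Pi_{k+1}\otimes|1\rangle\langle0|_k\otimes|0\rangle\langle0|_{k-1},\qquad J_k=\sum_{i=1}^{D-2}|i+1\rangle\langle i|_k\otimes|0\rangle\langle D-1|_{k-1},$$
omitting factors on the absent cells $0$ and $L+1$. Set $S=\sum_{k=1}^L(O_k+J_k)$.

**Lemma 2.** $S|s_n\rangle=|s_{n+1}\rangle$ and $S^\dagger|s_n\rangle=|s_{n-1}\rangle$, with $|s_{-1}\rangle=|s_N\rangle=0$.

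*Proof.* In a valid word, either all cells are active, or there is a highest inactive cell $h$ with only zeros below it. The terms of $S$ that do not annihilate the word are as follows.

- If all cells are active, only $J_1$ acts.
- If $c_h=0$, only $O_h$ acts.
- If $c_h=D-1$ and $h<L$, only $J_{h+1}$ acts.
- If $c_L=D-1$, the word is $s_{N-1}$ and no term acts.

In the first three cases the new word is valid. The moves $O_k$ and $J_1$ raise (4) by one. For $k>1$, the move $J_k$ changes it by $p_{k-1}-(p_{k-1}-1)=1$. This proves the first identity.

Both $O_k^\dagger$ and $J_k^\dagger$ require $c_k\ne0$ and, if $k>1$, $c_{k-1}=0$. They therefore annihilate $s_0$. In any other valid word, these conditions force $k$ to be the lowest nonzero cell. Then only $O_k^\dagger$ acts if $c_k=1$, and only $J_k^\dagger$ acts if $c_k\ge2$. So $S^\dagger|s_n\rangle$ is a single basis state, and by the first identity it is $|s_{n-1}\rangle$. ∎

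On $\ell$ qubits there are $2\ell+1$ pairwise anticommuting Pauli strings of weight at most $\lceil\log_3(2\ell+1)\rceil$ [3]. Take $\ell=\lfloor L/2\rfloor$ and choose $\gamma_1,\dots,\gamma_L$ among them. The creation and number operators are
$$\hat A^\dagger=\Gamma S,\qquad \Gamma=\sum_{k=1}^L\sqrt{f_k(\hat c_k)}\otimes\gamma_k,\qquad \hat n=\sum_{k=1}^Lf_k(\hat c_k).\tag{5}$$

**Theorem 1.** Equation (5) is an exact mapping of $N=p_L$ levels to $qL+\lfloor L/2\rfloor$ qubits. The operator $\hat A^\dagger$ has at most $2D^4L^2$ Pauli strings, each of weight at most $4q+\lceil\log_3(L+1)\rceil$. The absolute values of their coefficients sum to at most $7D^2L\sqrt N$.

*Proof.* On $|s_n\rangle$, the operator $\Gamma$ acts as a Hermitian gauge operator $\Gamma_n$. By (3) and (4), $\Gamma_n^2=n$. Lemma 2 gives (2), and Lemma 1 gives exactness.

An operator on $u$ qubits that flips one fixed set of bits has at most $2^u$ Pauli strings. The move $O_k$ acts on at most $3q$ qubits with one flip pattern. The move $J_k$ acts on at most $2q$ qubits with at most $q$ flip patterns. So $S$ has at most $L(D^3+qD^2)\le2LD^3$ strings, of weight at most $3q$. The operator $\Gamma$ has at most $DL$ strings, of weight at most $q+\lceil\log_3(L+1)\rceil$. Multiplying the two expansions gives the count and the weight.

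The sum of absolute Pauli coefficients is a submultiplicative norm, and it equals one on each operator $|u\rangle\langle v|$ between bit strings. It is therefore at most $2DL$ for $S$. Since $p_k\le2^{k-L}N$, it is at most $\sum_kD\sqrt{p_k}\le\frac72D\sqrt N$ for $\Gamma$. ∎

For $q=2$ we have $N=3\cdot2^L-2$, which gives the entries in the table. Any desired cutoff can be met by increasing it by a factor of at most three. The coefficient sum exceeds the operator norm $\sqrt{N-1}$ only by a factor $O(\log N)$, so the short expansion does not rely on large cancellations.

The cell size allows a trade-off. Since $L\le\log N/(q-1)$, choosing $q\approx\sqrt{\log\log N}$ gives $(1+o(1))\log N$ qubits and $(\log N)^{2+o(1)}$ strings. At the other extreme, $L=1$ needs no gauge qubit and is the binary mapping of [5].

For $q=L=2$, the ten levels are
$$00,\ 10,\ 11,\ 12,\ 13,\ 20,\ 21,\ 22,\ 23,\ 30 .$$
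With one gauge qubit,
$$\Gamma=\mathrm{diag}(0,1,\sqrt5,3)_2\otimes\sigma_z+\mathrm{diag}(0,1,\sqrt2,\sqrt3)_1\otimes\sigma_x .$$
For instance, the step $21\to22$ carries the operator $\sqrt5\,\sigma_z+\sqrt2\,\sigma_x$, whose square is 7.

### C. Constant weight

The weight in Theorem 1 grows because (4) has $L$ terms. Lagrange's four-square theorem allows a constant number of terms, provided the counter computes the squares as it advances.

**Theorem 2.** For every $t$ there is an integer $B=t^{O(1)}$ and an exact mapping of $N=2^tB$ levels to $t^{O(1)}$ qubits, in which $\hat A^\dagger$ has $t^{O(1)}$ Pauli strings of weight at most 8.

*Proof.* Rabin and Shallit gave an unconditional randomized algorithm that writes an integer as a sum of four squares in expected polynomial time [19]. Stop each run at twice its expected-time bound, check the answer, and make $2t$ runs. With probability at least $1-2^{-t}$, one choice of random bits then succeeds for all $m<2^t$ at once. Fixing these bits, as in Adleman's argument [20], gives a circuit of size $t^{O(1)}$ for a function $\Phi(m)=(x_1,x_2,x_3,x_4)$ with $x_i\ge0$ and $\sum_ix_i^2=m$. By Bennett's construction [20], the map $(m,y)\mapsto(m,y\oplus\Phi(m))$ has a circuit of $t^{O(1)}$ NOT, CNOT and Toffoli gates that returns its work bits to zero.

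Take a register $m$, counted modulo $2^t$, and two buffers $y,y'$. Consider the two stages
$$(m,\Phi(m),\Phi(m-1))\ \to\ (m,\Phi(m),\Phi(m))\ \to\ (m+1,\Phi(m+1),\Phi(m)).$$
The first stage decrements $m$, clears $y'$, increments $m$ and refills $y'$. It never changes $y$. The second stage clears $y$, increments $m$ and refills $y$. It never changes $y'$. Let $Q_1,\dots,Q_B$ be the gates of both stages, with the first $B_1$ forming the first stage.

Add a one-hot clock on qubits $0,\dots,B-1$. For $0\le r<B$, define $s_{Bm+r}$ by applying $Q_1,\dots,Q_r$ to $(m,\Phi(m),\Phi(m-1))$ and setting the clock to $r$. Let $y^{(r)}$ denote $y$ if $r\le B_1$ and $y'$ otherwise. In the string $s_{Bm+r}$, the buffer $y^{(r)}$ holds $\Phi(m)$. In particular, the strings are distinct.

With clock indices taken modulo $B$, the operators
$$S_r=Q_r\otimes|1\rangle\langle0|_r\otimes|0\rangle\langle1|_{r-1},\qquad r=1,\dots,B,$$
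sum to a cyclic shift on the strings $s_n$. The adjoint of the sum shifts in the opposite direction.

Take $\gamma_1,\dots,\gamma_5$ to be $\sigma_x\otimes I$, $\sigma_y\otimes I$, $\sigma_z\otimes\sigma_x$, $\sigma_z\otimes\sigma_y$ and $\sigma_z\otimes\sigma_z$ on two gauge qubits. Define
$$\hat A^\dagger=\sum_{r=1}^{B}\Gamma^{(r\bmod B)}S_r,\qquad \Gamma^{(r)}=\sqrt r\,\gamma_5+\sqrt B\sum_{i=1}^4\hat y^{(r)}_i\gamma_i .$$
Here $\hat y_i^{(r)}$ is the $i$th integer in the buffer $y^{(r)}$. It is a linear combination of the identity and $t$ single-qubit operators $\sigma_z$.

On $s_{Bm+r}$, the square of $\Gamma^{(r)}$ is $r+Bm$ by (3). It vanishes on $s_0$, which removes the cyclic step from $s_{N-1}$ to $s_0$. Hence (2) holds. There are $O(Bt)$ strings. Each involves at most three gate qubits, two clock qubits, one buffer qubit and two gauge qubits. ∎

Unlike the explicit operator (5), this one is found by a randomized classical computation. That computation takes time $t^{O(1)}$ and fails with probability at most $2^{-t}$.

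### D. Binary counter and exact block encoding

In a circuit, long carries are cheap, so we can keep the binary counter of [5]. Let $N=2^t$ and $n=\sum_{k=0}^{t-1}2^kn_k$. Let $\hat n_k=(I-\sigma_z^{k})/2$, and let $C$ add one modulo $N$.

On $\lceil t/2\rceil$ gauge qubits, take the first $t+1$ Jordan–Wigner strings
$$\mu_1=\sigma_x,\quad\mu_2=\sigma_y,\quad\mu_3=\sigma_z\otimes\sigma_x,\quad\mu_4=\sigma_z\otimes\sigma_y,\quad\dots$$
For even $t$, the last one is $\sigma_z\otimes\cdots\otimes\sigma_z$. These strings anticommute, and each product $\mu_j\mu_{j+1}$ has weight at most two. Put $\gamma_k=\mu_{t-k}$ and
$$\hat A^\dagger=\Gamma C,\qquad\Gamma=\sum_{k=0}^{t-1}2^{k/2}\,\hat n_k\gamma_k.\tag{6}$$
By (3), $\Gamma_n^2=n$. Since $\Gamma_0=0$, the cyclic step drops out, and (6) is a counter mapping.

**Theorem 3.** For the mapping (6), there is a circuit $U$ of $O(\log N)$ Clifford and $T$ gates with
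$$\langle0|U|0\rangle=\hat A^\dagger/\sqrt N$$
exactly. It uses one flag qubit and at most $t$ work qubits. Apart from one increment $C$, it contains $4t$ gates $T$ or $T^\dagger$.

*Proof.* Define
$$W=\sum_{j=1}^t2^{-j/2}\mu_j+2^{-t/2}\mu_{t+1}.$$
Define $W'$ by the same formula with $\mu_j$ replaced by $\mu_j'=\sigma_z^{t-j}\mu_j$ for $j\le t$, where $\sigma_z^{t-j}$ acts on the counter. Put $\mu'_{t+1}=\mu_{t+1}$. Then
$$W-W'=2\Gamma/\sqrt N.\tag{7}$$

The unitary $R_j=\exp(-\tfrac\pi8\mu_j\mu_{j+1})$ commutes with $\mu_i$ for $i<j$, and it satisfies
$$R_j\mu_jR_j^\dagger=(\mu_j+\mu_{j+1})/\sqrt2 .$$
Therefore $W=R\mu_1R^\dagger$ with $R=R_t\cdots R_1$. The strings $\mu'_j$ also anticommute, so in the same way $W'=R'\mu'_1R'^\dagger$.

Each factor of $R$ or $R'$ is a $\pi/8$ rotation about a Pauli string of weight at most four. Up to a global phase, it is one $T$ gate conjugated by $O(1)$ Clifford gates. The phases cancel between each chain and its inverse. To control $W$ or $W'$, it suffices to control the central Pauli string, which is a Clifford operation.

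With Hadamard gates $H$ on the flag qubit, set
$$U=H\,\big(|0\rangle\langle0|\otimes W-|1\rangle\langle1|\otimes W'\big)\,H\,C .$$
By (7), its block is $(W-W')C/2=\hat A^\dagger/\sqrt N$. The ripple-carry circuit for $C$ has $O(t)$ NOT, CNOT and Toffoli gates, each of which is an exact Clifford+$T$ circuit. ∎

The circuit has no precision parameter, and it needs neither rotation synthesis nor square-root arithmetic. No block encoding can have normalization below $\|\hat a^\dagger\|=\sqrt{N-1}$, so the normalization $\sqrt N$ is asymptotically optimal. The circuit can be used directly in algorithms based on block encodings [21].

### E. Optimality

**Theorem 4.**

(a) In every counter mapping, $\hat A^\dagger$ has at least $(\frac12-o(1))\log^2N$ Pauli strings.

(b) In every exact mapping, $\hat A^\dagger$ has at least $2\log N$ Pauli strings, and a block encoding of it needs at least $\frac12\log N$ two-qubit gates.

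*Proof.* Let $M$ be the number of strings.

(a) Group the strings by the set of counter bits they flip. The step $s_{n-1}\to s_n$ uses the pattern $s_{n-1}\oplus s_n$. Order the patterns that occur by their number of steps, $\nu_1\ge\nu_2\ge\cdots$, and extend this sequence by zeros. Let $M_j$ be the number of strings with the $j$th pattern. Each pattern that occurs needs a string, so at most $M$ patterns occur.

For a step with the $j$th pattern, the block $\langle s_n|\hat A^\dagger|s_{n-1}\rangle=\Gamma_n$ is a sum of $M_j$ fixed gauge operators, with signs depending on $s_{n-1}$. It can take at most $2^{M_j}$ values. The $\Gamma_n$ have distinct norms, so
$$\nu_j\le2^{M_j}.\tag{8}$$

Now delete all steps whose pattern is not among the first $j-1$. At most $M\nu_j$ steps are deleted. Each remaining segment of the path lies in one coset of the $\mathbb F_2$-span of those $j-1$ patterns. It therefore contains at most $2^{j-1}$ counter strings, and
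$$N\le2^{j-1}(1+M\nu_j).$$
For $2^j\le N$, this gives $\nu_j\ge2^{-j}N/M$.

If $M>\log^2N$, there is nothing to prove. Otherwise put $u=\log(N/M)$, so that $u\ge\log N-2\log\log N$. By (8),
$$M\ge\sum_{j=1}^{\lfloor u\rfloor}M_j\ge\sum_{j=1}^{\lfloor u\rfloor}(u-j)\ge\frac{u(u-1)}2=\Big(\frac12-o(1)\Big)\log^2N .$$

(b) The algebra generated by $M$ Pauli strings has dimension at most $2^M$, and it contains $\hat A$ and $\hat A^\dagger$. Polynomials in $\hat a$ and $\hat a^\dagger$ give all $N\times N$ matrices. Hence (1) implies $2^M\ge N^2$.

The block of a circuit with $G$ gates acts on at most $2G$ qubits. So $\hat A^\dagger\hat A$ has at most $4^G$ distinct eigenvalues. By (1), these include $0,\dots,N-1$. ∎

Thus the string count of Theorem 1, at fixed $q$, is optimal up to a constant among counter mappings. The gate count of Theorem 3 is optimal up to a constant among all exact mappings.

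## IV. An example: digital simulation of Yukawa coupling

The interaction-picture Hamiltonian of [5], on $n_x$ sites and at time $\tau$, is
$$H_I(\tau)=\lambda\sum_xF_x(\tau)\big(e^{i\omega_0\tau}\hat a_x^\dagger+e^{-i\omega_0\tau}\hat a_x\big),\qquad\lambda=\frac{g\kappa}{2\omega\sqrt{2\omega_0}},$$
where
$$F_x(\tau)=\hat b_x^\dagger\hat b_x+\hat d_x\hat d_x^\dagger+e^{2i\omega\tau}\hat b_x^\dagger\hat d_x^\dagger+e^{-2i\omega\tau}\hat d_x\hat b_x .$$
Here $g$ is the coupling, $\kappa$ is the lattice spacing, and $\omega$ and $\omega_0$ are the fermion and boson masses. Under the Jordan–Wigner mapping, $F_x$ is a real combination of seven Pauli strings on two qubits, with coefficients of modulus at most one.

Replace each $\hat a_x$ by $\hat A_x$. By (1), the dynamics of the truncated model is unchanged. Theorem 1 gives a Hamiltonian with $O(\log^2N)$ strings per site, whereas the binary mapping gives up to $7N\log N$. Theorem 2 gives a 10-local Hamiltonian on $\mathrm{polylog}\,N$ qubits per site. A product of $r$ ladder operators, such as a gradient or quartic term, has $O(\log^{2r}N)$ strings under Theorem 1.

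For time evolution we use (6). Separating the steps that end at odd and at even $n$ gives
$$e^{i\varphi}\hat A^\dagger+e^{-i\varphi}\hat A=K_1+C^\dagger K_0C,$$
$$K_s=\big(\cos\varphi\,\sigma_x^{0}+\sin\varphi\,\sigma_y^{0}\big)\Big(s\gamma_0+\sum_{k=1}^{t-1}2^{k/2}\hat n_k\gamma_k\Big).$$
The term $K_1$ joins $2m$ to $2m+1$ through $\Gamma_{2m+1}$. The increment $C$ carries the pair $(2m-1,2m)$ to $(2m,2m+1)$, which $K_0$ joins through $\Gamma_{2m}$. For $m=0$ this last operator is zero, as required.

**Corollary.** A time step $\Delta\tau$ of $H_I$ can be implemented with $O(n_x\log N)$ one- and two-qubit gates and operator-norm error
$$O\Big(n_x\,\Delta\tau^2\big[\lambda^2N+|\lambda|(\omega+\omega_0)\sqrt N\big]\Big).$$

*Proof.* Different sites commute, so consider one site. Freeze $\tau$ at the start of the step. The time derivative of the site Hamiltonian has norm $O(|\lambda|(\omega+\omega_0)\sqrt N)$, which gives the second error term.

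The operators $\lambda F_xK_1$ and $\lambda F_xK_0$ each have $O(t)$ Pauli strings. Their absolute coefficients sum to $O(|\lambda|\sqrt N)$. Apply one rotation per string, with the second group placed between $C$ and $C^\dagger$. The first-order product formula contributes the first error term.

The only long factor in these strings is the parity of the first $j-1$ gauge qubits, which occurs in $\mu_{2j-1}$ and $\mu_{2j}$. Order the rotations by increasing $j$, and keep this parity on gauge qubit $j-1$. This extends a CNOT ladder by one gate whenever $j$ increases, and the ladder is undone after each group. Each rotation then costs $O(1)$ gates. The ladders and the two increments cost $O(t)$ gates. ∎

The initial states used in [5], a fermion–antifermion pair or three bosons on a site, are computational basis states in all three mappings. Occupation probabilities are obtained by measuring the counter and fermion qubits.

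## V. Summary

Gauge qubits reduce the exact Pauli expansion of a boson creation operator from $\Omega(N)$ strings to $O(\log^2N)$, while keeping $O(\log N)$ qubits. They also allow constant weight on polylogarithmically many qubits, and an exact block encoding with $\Theta(\log N)$ Clifford+$T$ gates. Basis mappings cannot achieve these string or gate counts. For Yukawa coupling, the gate count of a time step is now logarithmic in the cutoff, as the qubit count already was.

The results have three limitations.

- The gain in string count is asymptotic. The constants in Theorem 1 are not optimized and give no advantage at very small cutoffs. No numerical results are reported.
- The number of time steps still grows with $N$ through the norm of the Hamiltonian.
- Fock states, and states produced from them by simulated dynamics, are directly available, but an arbitrary superposition given in the plain binary mapping is not. Conjugating the circuit of Theorem 3 by $V$ and applying Proposition 1(b) shows that an exact circuit for $V$ needs $\Omega(N/\log^2N)$ gates.

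It remains open whether an exact mapping that is not a counter mapping can reach $O(\log N)$ strings, and whether constant weight is possible on $O(\log N)$ qubits.
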